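\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\Log}{\mathbf{L}}
\newcommand{\Logc}{\mathbf{L}_c}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\bd}{\blacklozenge}
\newcommand{\Wf}{\mathit{Wf}}
\newcommand{\vp}{\varphi}
\newcommand{\pr}[1]{\mathit{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{First-order modal logics of linear Kripke frames\\ with two variables and a single monadic predicate letter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
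We consider first-order monomodal logics in the language with two individual variables, one monadic predicate letter and no other letters. We prove that, in this language, the logics of $\langle\nat,\le\rangle$ and $\langle\nat,<\rangle$ are $\Pi^1_1$-complete. Rybakov and Shkatov obtained $\Pi^1_1$-hardness using an additional proposition letter, and suggested that the logics might be decidable without it. Our lower bound extends to every Dedekind complete linear order with an infinite ascending chain. For the reals we obtain $\Pi^2_1$-completeness, where $\Sigma^0_1$-hardness was known for the larger language. The results hold for both expanding and constant domains. We also prove that $\mathbf{QS4.3}$, $\mathbf{QGL.3}$, $\mathbf{QGrz.3}$ and $\mathbf{QS5}$ are $\Sigma^0_1$-complete in the same language; for $\mathbf{QS5}$, this refutes a conjecture of Rybakov.
\end{abstract}

\section{Introduction}

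How little of the first-order modal language is needed to make the logic of a linear order undecidable? In classical logic, both the monadic and the two-variable fragments are decidable~\cite{BGG97}. In modal logic, as a rule, neither is~\cite{Kripke62,KKZ05}. Rybakov and Shkatov~\cite{RS19} showed that many modal logics remain undecidable with just two variables and a single monadic predicate letter. Their proof attaches new branches to a model, and so does not apply to linear frames.

The strongest results on linear frames known to us are also due to Rybakov and Shkatov~\cite{RS21} (see also~\cite{RS23}). They concern the language with two variables, one monadic letter \emph{and one proposition letter}. In that language, the logic of $\langle\nat,R\rangle$ is $\Pi^1_1$-hard whenever $R$ lies between $<$ and $\le$ \cite[Theorem~4.2]{RS21}, and so are the logics of infinite ordinals below $\omega^2$ \cite[Theorem~4.4]{RS21}. For other linear orders with an infinite ascending chain, including the reals and the larger ordinals, the bound obtained is $\Sigma^0_1$-hardness \cite[Theorem~5.2]{RS21}. In this paper we answer three questions raised in \cite[Section~7]{RS21}.

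First, is the proposition letter needed? Rybakov and Shkatov dispensed with it when the operator ``next'' is available, but thought it plausible that the monomodal logics of $\langle\nat,\le\rangle$ and $\langle\nat,<\rangle$ become decidable without it. We show that they remain $\Pi^1_1$-hard. Our method does not depend on linearity, and it also applies to $\mathbf{QS5}$. Rybakov~\cite{Ryb25a} proved that the two-variable fragment of $\mathbf{QS5}$ is undecidable with three monadic letters, and conjectured that it is undecidable with two, but decidable with one. We show that it is undecidable with one.

Second, can the lower bound for the reals be raised? For expanding domains, it was left open in~\cite{RS21} whether the logic of $\langle\rea,\le\rangle$ differs at all from that of $\langle\mathbb{Q},\le\rangle$, which is recursively enumerable~\cite{Corsi93}. Still using two variables and a single letter, we prove $\Pi^1_1$-hardness for every Dedekind complete order with an infinite ascending chain, and thus for every infinite ordinal. For the reals, we prove $\Pi^2_1$-hardness; hence, their logics lie outside the analytical hierarchy.

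Third, are the bounds tight? Ours are, for the naturals, the integers, the infinite recursive ordinals and the reals. In each of these cases, the fragment is as hard as the full logic.

Dedekind completeness is a known source of high undecidability in other settings. Scott showed that the first-order tense logic of the reals, with past and future operators and constant domains, is not recursively axiomatizable (see~\cite{Gold23}). Reynolds and Zakharyaschev~\cite{RZ01} proved $\Sigma^1_1$-hardness of satisfiability for products of linear modal logics with a Dedekind complete factor, and \cite{RS21} points to their work as a possible approach to the reals.

We use several ideas from earlier work. Binary relations are expressed through monadic letters as in Kripke~\cite{Kripke62}. A world marked by an individual stands in for a third variable, as in Kontchakov, Kurucz and Zakharyaschev~\cite{KKZ05}. The choice of the tiling problem follows \cite{HWZ00,RS21}, and the operator $\bd$ below is taken from~\cite{RS21}. Representing predicate letters by chains of individuals, rather than of worlds, was proposed by Rybakov~\cite{Ryb25a}. What we add to this idea is a way for one letter $P$ to describe the chains and to carry the data as well: the chains are read off the preorder $\Box(P(x)\to P(y))$, and the same preorder tells the worlds that set it up from those that carry data. Our other tool is a test for well-foundedness that remains sound when domains expand.

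Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:nat} deals with $\langle\nat,\le\rangle$, Section~\ref{sec:complete} with Dedekind complete orders, and Section~\ref{sec:reals} with the reals. Section~\ref{sec:other} covers the remaining linear frames and some axiomatically defined logics. Section~\ref{sec:discussion} discusses what is left open.

\section{Preliminaries}
\label{sec:prelim}

Modal formulas are built from predicate letters and individual variables with $\bot$, $\to$, $\forall$ and $\Box$; the other connectives are abbreviations. There are no constants, function symbols or equality. We denote by $\Lang$ the set of formulas containing no variables except $x$ and $y$ and no predicate letters except a fixed monadic letter $P$. If $\vp(x)$ contains no variables except $x$ and $y$, then $\vp(y)$ is obtained by interchanging $x$ and $y$ throughout.

A \emph{frame} is a pair $\langle W,R\rangle$ with $W\ne\varnothing$ and $R\subseteq W\times W$; if $wRv$, then $w$ \emph{sees} $v$. A \emph{model} on this frame assigns to each world $w$ a non-empty domain $D_w$ and an interpretation of the predicate letters in $D_w$, so that $wRv$ implies $D_w\subseteq D_v$. The model has a \emph{constant domain} if all the sets $D_w$ coincide. At a world $w$, quantifiers range over $D_w$, and $\Box$ ranges over the worlds that $w$ sees. The logic $\Log(W,R)$ consists of the formulas whose universal closures are true at every world of every model on $\langle W,R\rangle$. Allowing only models with a constant domain, we obtain the logic $\Logc(W,R)\supseteq\Log(W,R)$. The least normal predicate modal logic $\mathbf{QK}$ is the intersection of all the logics $\Log(W,R)$.

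A frame $\langle W,R\rangle$ is \emph{linear} if ${<}\subseteq R\subseteq{\le}$ for some linear order $\le$ on $W$. A linear order is \emph{Dedekind complete} if each of its non-empty subsets with a lower bound has an infimum. An \emph{infinite ascending chain} is a sequence $w_0<w_1<\dots$.

Let $\vp^+$ be obtained from $\vp$ by recursively replacing each $\Box\psi$ with $\psi\wedge\Box\psi$, and let $R^=$ be the reflexive closure of $R$. The frames $\langle W,R\rangle$ and $\langle W,R^=\rangle$ admit the same domains and interpretations, and for any choice of these,
\begin{equation}
\label{eq:plus}
w\models\vp^+\text{ over }\langle W,R\rangle
\quad\Longleftrightarrow\quad
w\models\vp\text{ over }\langle W,R^=\rangle.
\end{equation}

Hardness is understood with respect to many-one reductions; a logic $L$ is hard, or complete, \emph{in $\Lang$} if $L\cap\Lang$ is. A set of numbers is $\Sigma^2_1$ if it is definable by a formula $\exists\mathcal{X}\,\psi$, where $\mathcal{X}$ ranges over the subsets of $\mathcal{P}(\nat)$ and the quantifiers of $\psi$ range over numbers and sets of numbers. The complements of $\Sigma^2_1$ sets are $\Pi^2_1$. The upper bounds we need are routine.

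\begin{lemma}
\label{lem:upper}
If $R$ is a recursive relation on $\nat$, then $\Log(\nat,R)$ and $\Logc(\nat,R)$ are in $\Pi^1_1$. If $R$ is $<$ or $\le$ on $\rea$, then $\Log(\rea,R)$ and $\Logc(\rea,R)$ are in $\Pi^2_1$.
\end{lemma}

\begin{proof}
Suppose a sentence $\vp$ is refuted in a model with an infinite set $W$ of worlds. Pick an element of each $D_w$, and close the resulting set under Skolem functions for the subformulas of $\vp$ at all worlds. We obtain a set of cardinality at most $|W|$. Intersecting the domains with it preserves the truth values of the subformulas of $\vp$, and keeps a constant domain constant.

We may thus assume that the individuals are natural numbers in the first case, and reals in the second. The domains and the truth relation for the subformulas of $\vp$ are then coded by a single set of numbers, or of reals. That this set obeys the conditions on domains and the truth clauses, and refutes $\vp$, is expressible, uniformly in $\vp$, with quantifiers over numbers, or over numbers and reals. Hence refutability is $\Sigma^1_1$ in the first case and $\Sigma^2_1$ in the second.
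\end{proof}

\section{The first-order logic of the naturals}
\label{sec:nat}

In this section, we show that $\Log(\nat,\le)$ is $\Pi^1_1$-complete in $\Lang$. We first encode a tiling problem with many monadic letters, and then replace them with one. The lemmas are stated in the generality required later.

The second step needs some unused worlds. Given a finite set of monadic letters, call a world \emph{blank} if all of them are empty there. For a cardinal $\kappa$, call a model \emph{$\kappa$-spacious} if it has a constant domain and there exist $\kappa$ pairwise disjoint sets of blank worlds such that every non-blank world sees a member of each of these sets. Whenever we define a model, letters are empty wherever we do not say otherwise.

\subsection{Encoding a tiling problem}

Let $T$ be a finite set of tile types with a distinguished member $t_0$. Each $t\in T$ has colours $l(t)$, $r(t)$, $u(t)$ and $d(t)$ on its left, right, upper and lower edges. A \emph{tiling} is a function $f\colon\nat\times\nat\to T$ such that, for all $n$ and $m$,
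\begin{equation}
\label{eq:tiling}
r(f(n,m))=l(f(n+1,m))
\quad\text{and}\quad
u(f(n,m))=d(f(n,m+1)).
\end{equation}
It is \emph{recurrent} if $f(0,m)=t_0$ for infinitely many $m$. The existence of a tiling is a $\Pi^0_1$-complete problem~\cite{Berger66,BGG97}, and the existence of a recurrent tiling is $\Sigma^1_1$-complete \cite[Theorem~6.4]{Harel86}.

Take monadic letters $M$, $S$ and, for each $t\in T$, $H_t$ and $V_t$. Define
\begin{align*}
x\lhd y&=\Diamond(M(x)\wedge S(y));\\
F_t(x,y)&=\Box\bigl((M(y)\to H_t(x))\wedge(M(x)\to V_t(y))\bigr).
\end{align*}
We read these as ``$y$ succeeds $x$'' and ``the cell $\langle x,y\rangle$ has type $t$.'' A world where $M$ holds of the $m$th individual displays the $m$th row through the letters $H_t$, and the $m$th column through the letters $V_t$. Let $B$ be the conjunction of
\begin{align*}
B_1&=\forall x\exists y\,(x\lhd y);\\
B_2&=\forall x\forall y\bigvee_{t\in T}F_t(x,y);\\
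B_3&=\forall x\forall y\,\Bigl(x\lhd y\to\Box\bigwedge_{r(t)\ne l(t')}\neg(H_t(x)\wedge H_{t'}(y))\Bigr);\\
B_4&=\forall x\forall y\,\Bigl(x\lhd y\to\Box\bigwedge_{u(t)\ne d(t')}\neg(V_t(x)\wedge V_{t'}(y))\Bigr).
\end{align*}

\begin{lemma}
\label{lem:grid}
\textup{(a)} Let $B$ be true at a world $w$ of a model on any frame. Let $a_0,a_1,\ldots\in D_w$ and $f\colon\nat\times\nat\to T$ be such that $w\models a_n\lhd a_{n+1}$ and $w\models F_{f(n,m)}(a_n,a_m)$ for all $n,m$. Then $f$ is a tiling. In particular, if $B$ is satisfiable, then a tiling exists.

\textup{(b)} Let $\Dom$ be $\nat$ or $\mathbb{Z}/q\mathbb{Z}$, and let $f\colon\Dom\times\Dom\to T$ satisfy \eqref{eq:tiling}. Let $u_m$, for $m\in\Dom$, be distinct worlds of a frame, all seen by $u_0$. Take the constant domain $\Dom$ and put, at $u_m$,
\[
M=\{m\},\quad S=\{m+1\},\quad H_t=\{a:f(a,m)=t\},\quad V_t=\{b:f(m,b)=t\}.
\]
Then $u_0\models B$. Moreover, for all $a,b\in\Dom$, we have $u_0\models F_{f(a,b)}(a,b)$, and $u_0\models a\lhd b$ if, and only if, $b=a+1$.
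\end{lemma}

\begin{proof}
(a) Since $w\models a_k\lhd a_{k+1}$, the world $w$ sees a world $v_k$ with $v_k\models M(a_k)$. By the definition of $F_t$,
\[
v_m\models H_{f(n,m)}(a_n)\wedge H_{f(n+1,m)}(a_{n+1}),
\qquad
v_n\models V_{f(n,m)}(a_m)\wedge V_{f(n,m+1)}(a_{m+1}).
\]
Now $B_3$ and $B_4$ give \eqref{eq:tiling}. Suitable $a_n$ and $f$ exist, for any choice of $a_0$, by $B_1$ and $B_2$.

(b) The only world where $M(a)$ holds is $u_a$. This gives the claims about $F_{f(a,b)}$ and $\lhd$, and hence $B_1$ and $B_2$. Then $B_3$ and $B_4$ follow from \eqref{eq:tiling}.
\end{proof}

We express recurrence as well-foundedness. Take new monadic letters $J$, $K$ and $N$, and put
\[
p=\exists x\,J(x),\qquad\bd\vp=\Diamond(p\wedge\Diamond(\neg p\wedge\vp)).
\]
For a formula $\rho(x,y)$ not containing these letters, let $\Wf[\rho]$ be the conjunction of
\begin{gather}
\forall x\forall y\,\bigl(\rho(x,y)\to\Diamond(\Box\neg N(y)\wedge\bd N(x))\bigr);\label{eq:wf1}\\
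\Box\bigl(\bd\top\to\exists x\,(\bd K(x)\wedge\neg\bd\bd K(x))\bigr).\label{eq:wf2}
\end{gather}
The first conjunct turns an infinite $\rho$-sequence into a descending sequence of worlds along which $p$ alternates. The second fails at the infimum of such a sequence.

\begin{lemma}
\label{lem:wf}
Consider a model on a linear order $\langle W,\le\rangle$.

\textup{(a)} If the order is Dedekind complete and $w\models\Wf[\rho]$, then there is no infinite sequence $b_0,b_1,\ldots\in D_w$ with $w\models\rho(b_i,b_{i+1})$ for all $i$.

\textup{(b)} Suppose the model has a constant domain $\Dom\supseteq\nat$, and $z_0<z_0'<z_1<z_1'<\dots$ are worlds. Let $\mathrm{rk}\colon\Dom\to\nat$ be such that $z_0\models\rho(a,b)$ implies $\mathrm{rk}(a)>\mathrm{rk}(b)$. Put $J=\Dom$ at each $z_k'$, and put $K=\{k\}$ and $N=\mathrm{rk}^{-1}(k)$ at each $z_k$. Then $z_0\models\Wf[\rho]$.
\end{lemma}

\begin{proof}
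Write $u\ll v$ if $v\not\models p$ and $p$ is true at some $s$ with $u\le s\le v$. Thus, $\bd$ is the possibility operator for $\ll$. Clearly, $u\ll v$ implies $u<v$, and
\begin{equation}
\label{eq:ll}
\text{if }u'\le u\ll v\le v'\text{ and }v'\not\models p,\text{ then }u'\ll v'.
\end{equation}

(a) Suppose such a sequence exists. By \eqref{eq:wf1}, there are worlds $w\le u_i\ll v_i$ with $u_i\models\Box\neg N(b_{i+1})$ and $v_i\models N(b_i)$. Since $v_{i+1}\models N(b_{i+1})$, linearity gives $v_{i+1}<u_i$. Hence $v_{i+1}\ll v_i$, by \eqref{eq:ll}.

Let $v=\inf_i v_i$; then $v\ge w$. As $v\le v_1\ll v_0$, we have $v\models\bd\top$. By \eqref{eq:wf2}, there is $c\in D_v$ with $v\models\bd K(c)\wedge\neg\bd\bd K(c)$. Choose $v'$ with $v\ll v'$ and $v'\models K(c)$. Since $v<v'$, there is $i$ with $v_i<v'$. Thus,
\[
v\le v_{i+2}\ll v_{i+1}\ll v_i<v'.
\]
By \eqref{eq:ll}, $v\ll v_{i+1}\ll v'$. Hence $v\models\bd\bd K(c)$, a contradiction.

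(b) If $z_0\models\rho(a,b)$, then $z'_{\mathrm{rk}(b)}\models\Box\neg N(b)\wedge\bd N(a)$, which gives \eqref{eq:wf1}. For \eqref{eq:wf2}, let $v\models\bd\top$. Then there is a least $k$ with $v\le z_k'$, and $v\models\bd K(k+1)$. The only world between $v$ and $z_{k+1}$, inclusive, that satisfies $p$ is $z_k'$, while $v\ll u\ll z_{k+1}$ would require two such worlds. Hence $v\not\models\bd\bd K(k+1)$.
\end{proof}

Note that the element $c$ in part (a) need not belong to $D_w$; this is why expanding domains do no harm. Take one more monadic letter $G$, and define
\[
A=B\wedge\exists x\forall y\,(G(y)\to F_{t_0}(x,y))\wedge\Wf[x\lhd y\wedge\neg G(x)].
\]

\begin{lemma}
\label{lem:recurrent}
Let $\langle W,\le\rangle$ be a Dedekind complete linear order with an infinite ascending chain. If $A$ is satisfiable on $\langle W,\le\rangle$, then a recurrent tiling exists. If a recurrent tiling exists, then $A$ is satisfiable in an $\aleph_0$-spacious model on $\langle W,\le\rangle$ with domain $\nat$.
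\end{lemma}

\begin{proof}
Let $w\models A$, and let $a_0$ witness the second conjunct of $A$. By $B_1$, choose $a_1,a_2,\ldots\in D_w$ with $w\models a_n\lhd a_{n+1}$. By $B_2$ and the choice of $a_0$, there is a function $f$ such that $w\models F_{f(n,m)}(a_n,a_m)$ for all $n,m$, and $f(0,m)=t_0$ whenever $w\models G(a_m)$. By Lemma~\ref{lem:grid}(a), $f$ is a tiling. If $w\models G(a_m)$ held for only finitely many $m$, a tail of $a_0,a_1,\ldots$ would contradict Lemma~\ref{lem:wf}(a). So $f$ is recurrent.

Conversely, let $f$ be a recurrent tiling and $w_0<w_1<\dots$ a chain. Apply Lemma~\ref{lem:grid}(b) with $u_m=w_{3m}$, and put $G=\{m:f(0,m)=t_0\}$ at $w_0$. The first two conjuncts of $A$ are then true at $w_0$, the second with witness $0$. For the third, apply Lemma~\ref{lem:wf}(b) with
\[
z_k=w_{3k},\qquad z_k'=w_{3k+1},\qquad\mathrm{rk}(m)=\min\{j\in\nat:f(0,m+j)=t_0\}.
\]
This is legitimate, since $f(0,m)\ne t_0$ implies $\mathrm{rk}(m)=\mathrm{rk}(m+1)+1$. Finally, split the blank worlds $w_{3k+2}$ into infinitely many infinite sets. Every non-blank world belongs to the chain, and so sees a member of each set.
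\end{proof}

\subsection{Reduction to a single monadic letter}

We now simulate monadic letters $Q_1,\ldots,Q_n$ with $P$. Define the following formulas of $\Lang$:
\begin{align*}
x\sqsubseteq y&=\Box(P(x)\to P(y));\\
\delta_0(x)&=\top;\\
\delta_{j+1}(x)&=\exists y\,\bigl(y\sqsubseteq x\wedge\neg(x\sqsubseteq y)\wedge\delta_j(y)\bigr);\\
\gamma&=\exists x\exists y\,\bigl(\neg P(x)\wedge\neg P(y)\wedge\neg(x\sqsubseteq y)\wedge\neg(y\sqsubseteq x)\bigr);\\
\beta_i(x)&=\gamma\wedge\exists y\,\Bigl(y\sqsubseteq x\wedge\exists x\,\bigl(y\sqsubseteq x\wedge P(x)\wedge\delta_i(x)\wedge\neg\delta_{i+1}(x)\bigr)\Bigr).
\end{align*}
For a formula $\vp$ with variables $x,y$ and letters $Q_1,\ldots,Q_n$, let $\vp^*\in\Lang$ be the result of replacing each $Q_i(x)$ with $\beta_i(x)$ and each $Q_i(y)$ with $\beta_i(y)$.

We shall replace each individual $a$ with a tree having one branch of each of the lengths $1,\ldots,n$, and record $Q_i(a)$ by making $P$ true at the tip of the $i$th branch. Blank worlds will be used to make $\sqsubseteq$ define the order of the resulting forest, and $\gamma$ will be false at those worlds. The tree is
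\[
\Lambda_n=\{0\}\cup\{\langle i,j\rangle:1\le j\le i\le n\},
\]
where $0$ is the least element, and $\langle i,j\rangle\preceq\langle i',j'\rangle$ if $i=i'$ and $j\le j'$. Thus, $0$ has height $0$, the element $\langle i,j\rangle$ has height $j$, and the maximal elements are $\tau_i=\langle i,i\rangle$.

\begin{lemma}
\label{lem:single}
Let $\vp$ be a sentence with variables $x,y$ and monadic letters $Q_1,\ldots,Q_n$, and let $\langle W,R\rangle$ be any frame.

\textup{(a)} If $\vp^*$ is satisfiable on $\langle W,R\rangle$, then so is $\vp$.

\textup{(b)} Suppose $\vp$ is satisfiable in a $|\Dom\times\Lambda_n|$-spacious model on $\langle W,R\rangle$ with domain $\Dom$, where $|\Dom|\ge2$. Then $\vp^*$ is satisfiable in a model on $\langle W,R\rangle$ with a constant domain.
\end{lemma}

\begin{proof}
(a) Given a model for $\vp^*$, interpret $Q_i$ at $w$ as $\{a\in D_w:w\models\beta_i(a)\}$.

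(b) Let $\fM$ be the given model. Put $\Dom^*=\Dom\times\Lambda_n$, and let $\langle a,\lambda\rangle\preceq\langle b,\mu\rangle$ if $a=b$ and $\lambda\preceq\mu$. Let $W_d$, for $d\in\Dom^*$, be sets of blank worlds witnessing that $\fM$ is spacious. Define a model $\fM^*$ with the constant domain $\Dom^*$ by letting the extension of $P$ at $w$ be
\[
\begin{cases}
\{\langle a,\tau_i\rangle:\fM,w\models Q_i(a)\}&\text{if $w$ is not blank;}\\
\{c\in\Dom^*:c\not\preceq d\}&\text{if }w\in W_d;\\
\varnothing&\text{otherwise.}
\end{cases}
\]
Here and below, blankness refers to $\fM$. Each of these sets is upward closed under $\preceq$. Hence, for every world $w$,
\begin{equation}
\label{eq:up}
c\preceq d\quad\text{implies}\quad\fM^*,w\models c\sqsubseteq d.
\end{equation}
We claim that, for all $w$, $a$, $\lambda$ and $i$,
\begin{equation}
\label{eq:beta}
\fM^*,w\models\beta_i(\langle a,\lambda\rangle)
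\quad\Longleftrightarrow\quad
\fM,w\models Q_i(a).
\end{equation}

Case 1: $w\in W_d$. Any two elements outside the extension of $P$ lie below $d$, and so are comparable under $\preceq$. By \eqref{eq:up}, $\gamma$ is false at $w$. Since $w$ is blank, both sides of \eqref{eq:beta} are false.

Case 2: $w$ is blank and belongs to no $W_d$. Then $P$ is empty at $w$, and again both sides are false.

Case 3: $w$ is not blank. If $c\not\preceq d$, then $w$ sees a member of $W_d$, where $P(c)$ is true and $P(d)$ is false. Together with \eqref{eq:up}, this shows that $\sqsubseteq$ defines $\preceq$ at $w$. Consequently, $\delta_j$ defines at $w$ the set of elements of height at least $j$. Also, $\gamma$ is true at $w$, as witnessed by the roots of two different trees. Two elements of $\Dom^*$ have a common lower bound exactly when they lie in the same tree. Therefore, the left side of \eqref{eq:beta} says that $P$ holds at $w$ of some element of $\{a\}\times\Lambda_n$ of height $i$. As $P$ holds at $w$ only of maximal elements, this element can only be $\langle a,\tau_i\rangle$. This proves \eqref{eq:beta}.

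The projection of $\Dom^*$ to $\Dom$ is onto, and the language has no equality. So, by induction starting from \eqref{eq:beta}, for every subformula $\psi(x,y)$ of $\vp$,
\[
\fM^*,w\models\psi^*(\langle a,\lambda\rangle,\langle b,\mu\rangle)
\quad\Longleftrightarrow\quad
\fM,w\models\psi(a,b).
\]
In particular, $\vp^*$ is true in $\fM^*$ wherever $\vp$ is true in $\fM$.
\end{proof}

By Lemmas~\ref{lem:recurrent} and~\ref{lem:single}, $\neg A^*\in\Log(\nat,\le)$ if no recurrent tiling exists, and $\neg A^*\notin\Logc(\nat,\le)$ otherwise. Since $A^*$ is computable from $T$ and $t_0$, this and Lemma~\ref{lem:upper} give the following.

\begin{theorem}
\label{thm:nat}
The logics $\Log(\nat,\le)$ and $\Logc(\nat,\le)$ are $\Pi^1_1$-complete in the language with two individual variables and a single monadic predicate letter.
\end{theorem}

\section{Logics of Dedekind complete linear orders}
\label{sec:complete}

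The lower bound just proved relies on only two properties of the naturals.

\begin{theorem}
\label{thm:complete}
Let $\langle W,\le\rangle$ be a Dedekind complete linear order with an infinite ascending chain, let ${<}\subseteq R\subseteq{\le}$, and let $\Log(W,R)\subseteq L\subseteq\Logc(W,R)$. Then $L$ is $\Pi^1_1$-hard, and satisfiability for $L$ is $\Sigma^1_1$-hard, in the language with two individual variables and a single monadic predicate letter.
\end{theorem}

\begin{proof}
If a recurrent tiling exists, then, by Lemmas~\ref{lem:recurrent} and~\ref{lem:single}(b), $A^*$ is satisfiable on $\langle W,\le\rangle$ with a constant domain. By \eqref{eq:plus}, $\neg(A^*)^+\notin\Logc(W,R)$, and so $\neg(A^*)^+\notin L$. If no recurrent tiling exists, then, by Lemmas~\ref{lem:recurrent} and~\ref{lem:single}(a), $A^*$ is not satisfiable on $\langle W,\le\rangle$. By \eqref{eq:plus}, $\neg(A^*)^+\in\Log(W,R)\subseteq L$.
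\end{proof}

For $W=\nat$, this is \cite[Theorem~4.2]{RS21} without the proposition letter. Since ordinals are Dedekind complete, we can also remove both the proposition letter and the bound $\omega^2$ from \cite[Theorem~4.4]{RS21}. Taking Lemma~\ref{lem:upper} into account, we obtain the following.

\begin{corollary}
Let $W$ be $\mathbb{Z}$ or an infinite ordinal, and let $R$ be $<$ or $\le$. Then $\Log(W,R)$ and $\Logc(W,R)$ are $\Pi^1_1$-hard in $\Lang$. If $W$ is $\mathbb{Z}$ or an infinite recursive ordinal, they are $\Pi^1_1$-complete in $\Lang$.
\end{corollary}

The logics $\Log(\mathbb{Q},\le)$ and $\Log(\mathbb{Q},<)$ are recursively enumerable~\cite{Corsi93}. Hence, Theorem~\ref{thm:complete} separates the reals from the rationals.

\begin{corollary}
$\Log(\rea,\le)\ne\Log(\mathbb{Q},\le)$ and $\Log(\rea,<)\ne\Log(\mathbb{Q},<)$; the logics differ already in $\Lang$.
\end{corollary}

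\section{Logics of the reals}
\label{sec:reals}

Over the reals, completeness can be used twice: to make the numbers of a classical structure standard, and to make the structure contain every set of numbers.

\subsection{A normal form for third-order sentences}

Let $\fN$ be the structure whose universe is the disjoint union of $\nat$ and $\mathcal{P}(\nat)$, with the following relations: identity $\approx$; the set $\pr{Num}$ of numbers; their strict order $\pr{Less}$; the graphs of addition and multiplication; and membership $\pr{In}$. Let $\vp$ be a classical first-order sentence in this signature with an additional monadic letter $X$. Call $\vp$ \emph{realisable} if it is true in $\fN$ under some interpretation of $X$. By the definition of $\Sigma^2_1$, realisability is $\Sigma^2_1$-hard.

We view $\nat$ as a binary tree with root $0$, in which $n$ has the left child $2n+1$ and the right child $2n+2$. A \emph{branch} is the set of nodes of an infinite path from the root. We add to $\fN$ the following definable relations: $\pr{Zero}=\{0\}$; $\pr{Ch}_i=\{\langle n,2n+i\rangle:n\in\nat\}$, for $i=1,2$; and the collection $\pr{Lin}$ of all sets of numbers whose members are pairwise comparable in the tree. Call a structure interpreting these letters \emph{full} if
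\begin{itemize}
\item[(F1)] there is no infinite sequence $b_0,b_1,\ldots$ with $\pr{Less}(b_{k+1},b_k)$ for all $k$;
\item[(F2)] there are elements $s_n$, for $n\in\nat$, such that $\pr{Zero}(s_0)$ and $\pr{Ch}_i(s_n,s_{2n+i})$ for all $n$ and $i$, and, for every branch $Y$, some $c$ satisfies $\pr{Lin}(c)$ and $\pr{In}(s_n,c)$ for all $n\in Y$.
\end{itemize}

Reductions of classical logic to three variables are well known (see~\cite{TG87}). We prove the version we need.

\begin{lemma}
\label{lem:normal}
Given $\vp$, one can compute a finite set $\Gamma$ of classical sentences, without equality and with only monadic and binary letters, each having one of the forms
\begin{gather}
\forall x\forall y\forall z\,\bigl(\xi(x,z)\wedge\eta(y,z)\to\zeta(x,y)\bigr),\label{eq:U}\\
\forall x\forall y\exists z\,\bigl(\xi(x,z)\wedge\eta(y,z)\bigr),\label{eq:E}
\end{gather}
where $\xi$, $\eta$ and $\zeta$ are quantifier-free, so that the following hold. If $\vp$ is realisable, then $\Gamma$ is true in an expansion of $\fN$. If $\Gamma$ has a full model, then $\vp$ is realisable.
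\end{lemma}

\begin{proof}
Treat $\approx$ as an ordinary binary letter, and call the elements outside $\pr{Num}$ sets. Let $\theta$ be the conjunction of $\vp$ with sentences saying that
\begin{itemize}
\item[(i)] $\approx$ is a congruence for all the letters, including $X$;
\item[(ii)] the arithmetical relations hold only of numbers, and make them, modulo $\approx$, the non-negative part of a discretely ordered ring;
\item[(iii)] $\pr{In}$ relates numbers to sets, and sets with the same members are related by $\approx$;
\item[(iv)] $\pr{Zero}$, $\pr{Ch}_1$, $\pr{Ch}_2$ and $\pr{Lin}$ satisfy their definitions;
\item[(v)] for every set $Y$, there is a set consisting of exactly those $k$ for which $Y$ contains a right child of depth $k+1$.
\end{itemize}
In (iv) and (v), the tree order and depth are expressed by formulas of first-order arithmetic. If $\vp$ is realisable, then $\theta$ is true in an expansion of $\fN$.

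Conversely, take a full model of $\theta$ and factor it by $\approx$; the quotient is again a full model of $\theta$. By (ii) and (F1), its numbers can be identified with $\nat$. By (iii), its sets can be identified with subsets of $\nat$. By (iv), the elements in (F2) are $s_n=n$, and the element $c$ given for a branch $Y$ is a set of pairwise comparable nodes that includes $Y$. Hence $c=Y$. Thus every branch is present, and, by (v), so is every subset of $\nat$. The quotient is therefore isomorphic to an expansion of $\fN$, and $\vp$ is realisable.

Next, for each of the two ternary letters $E$, take new binary letters $E_1,E_2,E_3$, and replace every atom $E(x_1,x_2,x_3)$ with $\exists z\,(E_1(z,x_1)\wedge E_2(z,x_2)\wedge E_3(z,x_3))$, where $z$ is a new variable. Every ternary relation on an infinite set can be so represented, by assigning distinct elements to its triples. Let $\sigma$ be the resulting sentence, in negation normal form, and let $v_1,\ldots,v_k$ be its variables. Then every infinite model of $\theta$ expands to a model of $\sigma$, and every model of $\sigma$ expands to a model of $\theta$.

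Finally, we let elements code assignments. Take binary letters $\pr{Val}_i$ and $\pr{Var}_i$, for $1\le i\le k$, and a monadic letter $U_\psi$ for each subformula $\psi$ of $\sigma$. Let $\Gamma$ consist of the following sentences, for all applicable indices and subformulas:
\begin{itemize}
\item[(a)] $\forall x\exists z\,\pr{Val}_i(x,z)$;
\item[(b)] $\forall x\forall y\exists z\,(\pr{Var}_i(x,z)\wedge\pr{Val}_i(z,y))$;
\item[(c)] $\forall x\forall y\forall z\,(\pr{Var}_i(z,x)\wedge\pr{Val}_j(z,y)\to\pr{Val}_j(x,y))$, where $j\ne i$;
\item[(d)] $\forall x\forall y\forall z\,(U_\psi(z)\wedge\pr{Val}_i(z,x)\wedge\pr{Val}_j(z,y)\to\lambda(x,y))$, where $\psi$ is a literal $\lambda(v_i,v_j)$ (for a monadic literal, $j=i$ and $y$ does not occur in $\lambda$);
\item[(e)] $\forall x\,(U_{\psi\circ\chi}(x)\to U_\psi(x)\circ U_\chi(x))$, where $\circ$ is $\wedge$ or $\vee$;
\item[(f)] $\forall x\forall y\,(U_{\forall v_i\psi}(x)\wedge\pr{Var}_i(x,y)\to U_\psi(y))$;
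\item[(g)] $\forall x\exists z\,(U_{\exists v_i\psi}(x)\to\pr{Var}_i(x,z)\wedge U_\psi(z))$;
\item[(h)] $\forall x\,U_\sigma(x)$.
\end{itemize}
Each can be written as \eqref{eq:U} or \eqref{eq:E}, using $\top$ and vacuous quantifiers.

An infinite model of $\sigma$ expands to a model of $\Gamma$, as follows. Fix a bijection between elements and $k$-tuples of elements. Let $\pr{Val}_i(c,a)$ mean that $a$ is the $i$th entry of $c$; let $\pr{Var}_i(c,c')$ mean that $c$ and $c'$ differ at most in the $i$th entry; and let $U_\psi(c)$ mean that $c$ satisfies $\psi$.

Conversely, in any model of $\Gamma$, if $U_\psi(c)$ holds and $\pr{Val}_j(c,a_j)$ holds for all $j$, then $a_1,\ldots,a_k$ satisfy $\psi$. We argue by induction on $\psi$. Literals and connectives are covered by (d) and (e). For $\forall v_i\psi$ and any element $b$, (b) gives $c'$ with $\pr{Var}_i(c,c')$ and $\pr{Val}_i(c',b)$, and (f) gives $U_\psi(c')$. For $\exists v_i\psi$, (g) and (a) give $c'$ and $b$ with the same three properties. In both cases, (c) gives $\pr{Val}_j(c',a_j)$ for $j\ne i$, so the inductive hypothesis applies to $c'$, with $b$ in place of $a_i$. Now, by (a) and (h), the model satisfies $\sigma$. Since expansions do not affect fullness, the lemma follows.
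\end{proof}

\subsection{Encoding full structures}

For each binary letter $E$ of $\Gamma$, take monadic letters $E^1$ and $E^2$; for each monadic letter $U$ of $\Gamma$, take a monadic letter $U^1$. For a quantifier-free formula $\psi$, obtain $\psi'$ by replacing
\[
E(u,v)\ \text{ with }\ \Box\Diamond(E^1(u)\wedge E^2(v)),
\qquad
U(u)\ \text{ with }\ \Box\Diamond U^1(u).
\]
On $\langle\rea,\le\rangle$, the prefix $\Box\Diamond$ means ``at arbitrarily large worlds.'' Hence $\psi'(a,b)$ has the same truth value at all worlds whose domains contain $a$ and $b$.

Take further monadic letters $M$, $G$ and $H$, and put $e=\Diamond\exists x\,M(x)$. Call the worlds satisfying $e$ \emph{early}; they form an initial segment of $\rea$. We translate sentences of the forms \eqref{eq:U} and \eqref{eq:E}, respectively, as
\begin{gather}
\Box\forall x\forall y\,\bigl(\exists y\,(M(y)\wedge\xi'(x,y))\wedge\exists x\,(M(x)\wedge\eta'(y,x))\to\zeta'(x,y)\bigr),\label{eq:Um}\\
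\Box\Bigl(e\to\forall x\forall y\,\Diamond\bigl(\exists x\,M(x)\wedge\forall y\,(M(y)\to\xi'(x,y))\wedge\forall x\,(M(x)\to\eta'(y,x))\bigr)\Bigr).\label{eq:Em}
\end{gather}
Let $C$ be the conjunction of the translations of the members of $\Gamma$ and the sentences
\begin{align*}
C_1&=e\wedge\Box(e\to\forall x\,\Diamond M(x));\\
C_2&=\Diamond(\neg e\wedge\Wf[\pr{Less}'(y,x)]);\\
C_3&=\exists x\,(\pr{Num}'(x)\wedge\pr{Zero}'(x))\wedge\bigwedge_{i=1,2}\forall x\,\bigl(\pr{Num}'(x)\to\exists y\,(\pr{Num}'(y)\wedge\pr{Ch}_i'(x,y))\bigr);\\
C_4&=\bigwedge_{i=1,2}\forall x\forall y\,\Bigl(\pr{Ch}_i'(x,y)\to\Diamond\bigl(G(y)\wedge\neg\Diamond G(x)\wedge\Diamond(e\wedge H(x)\wedge\neg\Diamond H(y))\bigr)\Bigr);\\
C_5&=\Box\exists y\,\bigl(\pr{Lin}'(y)\wedge\forall x\,(\neg\Diamond G(x)\wedge\Diamond H(x)\to\pr{In}'(x,y))\bigr).
\end{align*}
The sentence $C$ has two variables and only monadic letters. The formula $\neg\Diamond G(x)\wedge\Diamond H(x)$ associates an interval of worlds with each node $x$. By $C_4$, the intervals along a branch are nested; at their common point, $C_5$ supplies a set containing the branch.

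\begin{lemma}
\label{lem:reals}
If $C$ is satisfiable on $\langle\rea,\le\rangle$, then $\vp$ is realisable. If $\vp$ is realisable, then $C$ is satisfiable in a $2^{\aleph_0}$-spacious model on $\langle\rea,\le\rangle$ with a domain of cardinality $2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Let $w_0\models C$. By $C_1$, the world $w_0$ is early. Let $\fA$ be the classical structure whose universe is the union of the domains of the early worlds $w\ge w_0$, and whose relations are defined by the primed atoms. Since the domains are nested, any finitely many elements of $\fA$ lie in the domain of one such world. By Lemma~\ref{lem:normal}, it suffices to show that $\fA$ is a full model of $\Gamma$.

Consider a member of $\Gamma$ of the form \eqref{eq:U}, and let $\fA\models\xi(a,c)\wedge\eta(b,c)$. Choose an early $w\ge w_0$ with $a,b,c\in D_w$. By $C_1$, some $v\ge w$ satisfies $M(c)$. Applying \eqref{eq:Um} at $v$, we obtain $\fA\models\zeta(a,b)$.

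Consider a member of the form \eqref{eq:E}, and elements $a,b$ of $\fA$. Choose an early $w\ge w_0$ with $a,b\in D_w$. By \eqref{eq:Em}, there are $v\ge w$ and $c\in D_v$ with $v\models M(c)\wedge\xi'(a,c)\wedge\eta'(b,c)$. As $v$ is early, $c$ belongs to $\fA$ and is the required witness. Thus $\fA\models\Gamma$.

Let $w_1$ be a world witnessing $C_2$. It lies above all early worlds, so $D_{w_1}$ includes the universe of $\fA$. Hence (F1) follows from Lemma~\ref{lem:wf}(a).

For (F2), use $C_3$ to choose recursively elements $s_n\in D_{w_0}$ satisfying $\pr{Num}$, with $\pr{Zero}(s_0)$ and $\pr{Ch}_i(s_n,s_{2n+i})$. Let $n_0,n_1,\ldots$ be the successive nodes of a branch, and put $b_k=s_{n_k}$. By $C_4$, there are worlds $w_0\le g_k\le h_k$ with
\[
g_k\models G(b_{k+1})\wedge\neg\Diamond G(b_k),
\qquad
h_k\models e\wedge H(b_k)\wedge\neg\Diamond H(b_{k+1}).
\]
Since $g_k\models G(b_{k+1})$ and $g_{k+1}\models\neg\Diamond G(b_{k+1})$, we have $g_k<g_{k+1}$. Since $h_{k+1}\models H(b_{k+1})$ and $h_k\models\neg\Diamond H(b_{k+1})$, we have $h_{k+1}<h_k$. So the intervals $[g_k,h_k]$ are nested, and have a common point $w$. This world is early, and satisfies $\neg\Diamond G(b_k)\wedge\Diamond H(b_k)$ for every $k$. By $C_5$, there is $c\in D_w$ such that $\fA\models\pr{Lin}(c)$ and $\fA\models\pr{In}(b_k,c)$ for every $k$. This proves (F2).

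Conversely, let $\vp$ be realisable, and let $\fA$ be an expansion of $\fN$ satisfying $\Gamma$. We define a model whose constant domain $\Dom$ is the universe of $\fN$, and check that $0\models C$. We use four parts of the line.

\emph{The ray $[3,\infty)$.} The sets $r+\nat$, for $3\le r<4$, are pairwise disjoint and unbounded. Assign distinct sets with $r<7/2$ to the monadic and binary atomic facts of $\fA$. On the set assigned to a fact $E(a,b)$, put $E^1=\{a\}$ and $E^2=\{b\}$; on the set assigned to a fact $U(a)$, put $U^1=\{a\}$. The primed atoms then define the relations of $\fA$ at every world. In particular, $C_3$ holds. The sets with $r\ge7/2$ remain blank, so the model is $2^{\aleph_0}$-spacious.

\emph{The interval $[1,2)$.} For each integer $k\ge1$, fix a bijection from $[2-\frac1k,2-\frac1{k+1})$ onto $\Dom$, and let $M$ hold, at each world of that interval, of its image only. Then the early worlds are those below $2$, and each element satisfies $M$ at worlds arbitrarily close to $2$. This gives $C_1$. Since $\fA\models\Gamma$ and $M$ never holds of two elements at one world, it also gives \eqref{eq:Um} and \eqref{eq:Em}.

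\emph{The interval $[2,3)$.} Interpret $J$, $K$ and $N$ by Lemma~\ref{lem:wf}(b), using a chain in this interval, with $\mathrm{rk}(n)=n$ for numbers and $\mathrm{rk}(Y)=0$ for sets. This gives $C_2$.

\emph{The interval $(0,1)$.} Choose non-degenerate intervals $[p_n,q_n]\subseteq(0,1)$, for $n\in\nat$, so that the intervals of the two children of $n$ are disjoint and lie in $(p_n,q_n)$. Let $G(n)$ hold only at $p_n$, and $H(n)$ only at $q_n$. If $m$ is a child of $n$, then the worlds $p_m$ and $q_n$ witness $C_4$ for $x=n$ and $y=m$. At a world $w$, the formula $\neg\Diamond G(x)\wedge\Diamond H(x)$ defines the set $\{n:p_n<w\le q_n\}$. Incomparable nodes have disjoint intervals, so this set, which is an element of $\Dom$, belongs to $\pr{Lin}$. This gives $C_5$.
\end{proof}

\begin{theorem}
\label{thm:reals}
Let $R$ be a relation on $\rea$ with ${<}\subseteq R\subseteq{\le}$, and let $\Log(\rea,R)\subseteq L\subseteq\Logc(\rea,R)$. Then $L$ is $\Pi^2_1$-hard in the language with two individual variables and a single monadic predicate letter. The logics $\Log(\rea,\le)$, $\Log(\rea,<)$, $\Logc(\rea,\le)$ and $\Logc(\rea,<)$ are $\Pi^2_1$-complete, both in that language and in the full language.
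\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:reals} and~\ref{lem:single} and by \eqref{eq:plus}, $\neg(C^*)^+\notin\Logc(\rea,R)$ if $\vp$ is realisable, and $\neg(C^*)^+\in\Log(\rea,R)$ otherwise. The upper bounds are given by Lemma~\ref{lem:upper}.
\end{proof}

\section{Other logics}
\label{sec:other}

Lemmas~\ref{lem:grid} and~\ref{lem:single} hold on arbitrary frames. Together with \eqref{eq:plus}, they show that
\begin{equation}
\label{eq:qk}
\text{if $T$ admits no tiling, then }\neg(B^*)^+\in\mathbf{QK}.
\end{equation}

\begin{theorem}
\label{thm:re}
Let $\langle W,R\rangle$ be a transitive frame containing either
\begin{itemize}
\item[\textup{(a)}] distinct worlds $w_k$, for $k\in\nat$, with $w_kRw_{k+1}$ for all $k$; or
\item[\textup{(b)}] distinct worlds $w_\alpha$, for ordinals $\alpha\le\omega+\omega$, with $w_\alpha Rw_{\alpha'}$ whenever $\alpha>\alpha'$.
\end{itemize}
Then every logic $L$ with $\mathbf{QK}\subseteq L\subseteq\Logc(W,R)$ is $\Sigma^0_1$-hard in $\Lang$.
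\end{theorem}

\begin{proof}
In view of \eqref{eq:qk}, it suffices to show that $\neg(B^*)^+\notin\Logc(W,R)$ if a tiling exists. Apply Lemma~\ref{lem:grid}(b) to $\langle W,R^=\rangle$, with domain $\nat$. In case (a), take $u_m=w_{2m}$, and split the worlds $w_{2m+1}$ into infinitely many infinite sets. In case (b), take $u_0=w_{\omega+\omega}$ and $u_m=w_{\omega+m}$ for $m\ge1$, and use the sets $\{w_k\}$ for $k<\omega$. Either way, $B$ is satisfied in an $\aleph_0$-spacious model. It remains to apply Lemma~\ref{lem:single}(b) and \eqref{eq:plus}.
\end{proof}

For a propositional modal logic $L$, let $\mathbf{Q}L$ be the least normal predicate modal logic containing $L$.

\begin{corollary}
\label{cor:calculi}
The logics $\mathbf{QK4.3}$, $\mathbf{QS4.3}$, $\mathbf{QK45}$, $\mathbf{QKD45}$, $\mathbf{QS5}$, $\mathbf{QGL.3}$ and $\mathbf{QGrz.3}$, with or without the Barcan formula, are $\Sigma^0_1$-complete in the language with two individual variables and a single monadic predicate letter.
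\end{corollary}

\begin{proof}
These logics are recursively axiomatized, and the Barcan formula is true in models with a constant domain. The first five are valid on $\langle\nat,\nat\times\nat\rangle$, which satisfies (a). The last two are valid on $\langle\omega+\omega+1,>\rangle$ and $\langle\omega+\omega+1,\ge\rangle$, respectively, which satisfy (b).
\end{proof}

Lastly, we settle the question of decidability for every linear frame. A \emph{periodic tiling} is a function $(\mathbb{Z}/q\mathbb{Z})^2\to T$ satisfying \eqref{eq:tiling}, for some $q\ge2$. By the theorem of Gurevich and Koryakov~\cite{GK72} (see also \cite[Section~3.1]{BGG97}), the sets $T$ admitting no tiling and those admitting a periodic tiling are recursively inseparable.

\begin{theorem}
Let $\langle W,R\rangle$ be a linear frame, and let $L$ be $\Log(W,R)$ or $\Logc(W,R)$. Then $L\cap\Lang$ is decidable if, and only if, $W$ is finite.
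\end{theorem}

\begin{proof}
(``if'') This is known (see~\cite{Ryb25c}). With a letter for $D_w$ and a letter for the extension of $P$ at $w$, for each world $w$, the problem translates into classical monadic logic.

(``only if'') Let $W$ be infinite. Suppose $T$ admits a periodic tiling with period $q$, and let $n$ be the number of letters in $B$. Choose an ascending sequence of $q+q|\Lambda_n|$ worlds. Use the first $q$ of them as $u_0,\ldots,u_{q-1}$ in Lemma~\ref{lem:grid}(b), applied to $\langle W,\le\rangle$. The singletons of the others show that the model is $q|\Lambda_n|$-spacious. By Lemma~\ref{lem:single}(b) and \eqref{eq:plus}, $\neg(B^*)^+\notin L$. In view of \eqref{eq:qk}, a decision procedure for $L\cap\Lang$ would separate two recursively inseparable sets.
\end{proof}

\section{Discussion}
\label{sec:discussion}

Neither the number of variables nor the signature in Theorem~\ref{thm:nat} can be reduced. With one variable, the logics of $\langle\nat,\le\rangle$ and $\langle\nat,<\rangle$ are decidable, as follows from the results on monodic temporal logic in \cite{HWZ00} and \cite[Chapter~11]{GKWZ}. With proposition letters alone, they are decidable propositional logics. We close with three questions.

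The first is which linear orders have $\Pi^1_1$-hard logics in $\Lang$. The example of $\mathbb{Q}$ shows that Dedekind completeness cannot simply be dropped from Theorem~\ref{thm:complete}. Scattered orders with an infinite ascending chain are a natural next case.

The second concerns non-recursive ordinals. Theorem~\ref{thm:complete} applies to them, but Lemma~\ref{lem:upper} does not, and we have not determined the exact complexity of their logics.

The third concerns the superintuitionistic logic of $\langle\nat,\le\rangle$, the subject of the remaining question of~\cite{RS21}. Rybakov~\cite{Ryb25b} has shown that it is not recursively enumerable in the language with two variables, one binary letter and infinitely many monadic letters. Does a single monadic letter suffice? Lemma~\ref{lem:single} does not settle this, since the interpretation of $P$ it uses is not hereditary.

\end{document}
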